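\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks
\begin{document}

\title{Consistent Linear Response of Pair Correlated Fermi Superfluids
with a Finite Compressibility Above and Below $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nozieres Schmitt-Rink (NSR) theory obeys the Ward identity and the
compressibility sum rule, but its compressibility $\kappa$ diverges at the
superfluid transition. It has been suggested that removing the divergence may
spoil one of these constraints. We show that it need not, on either side of
$T_c$. We couple a BCS condensate to the noncondensed pairs of the NSR pole
through a local interaction, which is fixed uniquely by requiring gapless pairs
in the superfluid phase. The theory has no adjustable parameter and its
response kernel has a closed form. For every scattering length and every
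nonzero temperature we prove that it is gauge invariant, obeys the $f$-sum and
compressibility sum rules, and has a causal density response with nonnegative
spectral weight. Its homogeneous solution is unique, the transition is
continuous, and $\kappa$ is positive, finite and continuous. The proofs rest on
two inequalities for the BCS state which hold throughout the BCS-Bose Einstein
condensation crossover. When the complete NSR term is kept in place of its
pole, the same interaction removes the divergence and preserves both Ward
identities.
\end{abstract}

\maketitle

\section{Introduction: The Problem of Repairing a Consistent Theory}

The compressibility of a Fermi gas can be computed from the equation of state
or from the density response, and in an approximate theory the two answers
usually differ. Guo, Chien, He and Levin \cite{GCHL} identified two gauge
invariant theories of the BCS-Bose Einstein condensation (BEC) crossover in
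which they agree. One is mean field theory, which has no noncondensed pairs.
The other is the normal state theory of Nozieres and Schmitt-Rink (NSR)
\cite{NSR}, whose compressibility diverges at $T_c$ \cite{Lucheroni}.
Interactions between pairs can remove this divergence \cite{Palestini}, but the
consistency of that repair was disputed \cite{Comment}. Reference~\cite{GCHL}
suggested that curing the divergence may create other problems.

Later work has met the requirements in part. Differentiating a single gauge
invariant functional gives consistent response functions, an idea which goes
back to Baym \cite{Baym}. It has been implemented for Gaussian pair
fluctuations below $T_c$ \cite{Anderson,LHe}. Consistent vertices have also
been constructed for self energies of pseudogap type \cite{GuoHe,Boyack}.
These results establish identities, but they do not ensure that the solution
is physical. Indeed, the Gaussian theories have a spurious first order
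transition \cite{Comparison}. The self-consistent $t$-matrix theory is
conserving and is found numerically to have a finite normal state
compressibility \cite{Kagamihara}, but its superfluid extension is also first
order \cite{Haussmann}. A recent treatment of pair-pair interactions in the
$G_0G$ scheme \cite{Zhang} is solved at $T_c$.

The work closest to ours is Ref.~\cite{GHCL}. It uses the pseudogap
approximation \cite{Review,HeThermo}, whose thermodynamic potential is the sum
of a BCS term and an ideal Bose term. There the transition is continuous and
$\kappa$ is finite. However, the accompanying response function violates the
compressibility sum rule, and Ref.~\cite{GHCL} leaves open whether an improved
approximation can restore it.

In this paper we construct a theory with noncondensed pairs for which all of
these requirements can be proved together, at every coupling and on both sides
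of $T_c$. We know of no earlier crossover theory for which this has been done.
Several ingredients are borrowed. The condensate is treated as in
Refs.~\cite{GCHL,Ped}. The description of noncondensed pairs by the pole of
the $t$-matrix, and their counting by the excess of the BCS density over the
free density, follow Refs.~\cite{SadeMelo,Review}. Coupling a condensate to a
thermal cloud through local mean fields is standard for bosons \cite{ZNG}, as
is the gapless Hartree structure of the large-$N$ Bose gas \cite{largeN}. What
is new is the interaction which joins these ingredients, the resulting kernel,
and the proofs, including the two inequalities derived in the Appendices.

\section{Linear Response Formalism with Noncondensed Pairs}

We consider a balanced two-component Fermi gas in three dimensions, with a
contact attraction of strength $g$ and scattering length $a$. We set
$\hbar=k_B=1$ and define $\epsilon_{\mathbf p}=p^2/2m$,
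$\xi_{\mathbf p}=\epsilon_{\mathbf p}-\mu$ and
\begin{equation}
\alpha=\frac1g-\sum_{\mathbf p}\frac1{2\epsilon_{\mathbf p}}=-\frac{m}{4\pi a}.
\end{equation}
A weak electromagnetic (EM) field $A^\mu=(\phi,\mathbf A)$ induces the current
$\delta J^\mu=K^{\mu\nu}(Q)A_\nu$. Here $Q=q^\mu=(z,\mathbf q)$, with
$\mathbf q\ne0$ and $z$ a complex frequency. The labels $L$ and $T$ denote
components along and transverse to $\mathbf q$. Fermionic Matsubara
frequencies are written $\omega_n$.

\subsection{Constraints and main result}

We impose the following requirements.
\begin{enumerate}
\item[(i)] Gauge invariance and current conservation:
$K^{\mu\nu}q_\nu=q_\mu K^{\mu\nu}=0$.
\item[(ii)] The compressibility sum rule,
\begin{equation}\label{CSR}
\frac{\partial n}{\partial\mu}=-K^{00}(z=0,\mathbf q\to\mathbf 0),
\end{equation}
and the $Q$-limit Ward identity. The latter states that in the same limit the
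full density vertex is the $\mu$ derivative of the inverse propagator.
\item[(iii)] Below $T_c$ both the phase mode and the noncondensed pairs are
gapless.
\item[(iv)] There is a Meissner effect if and only if the order parameter
$\Delta_{sc}$ is nonzero.
\item[(v)] $K^{00}$ is analytic for $\mathrm{Im}\,z>0$. Its spectral weight
$\chi_{\rho\rho}=-\frac1\pi\mathrm{Im}K^{00}$ is nonnegative for $\omega>0$ and
obeys the $f$-sum rule
\begin{equation}\label{fsum}
\int_0^\infty d\omega\,\omega\chi_{\rho\rho}(\omega,\mathbf q)=\frac{nq^2}{2m}.
\end{equation}
\item[(vi)] There is exactly one homogeneous solution, up to the phase of
$\Delta_{sc}$. The quantities $\Delta_{sc}$, $n$ and
$\kappa=n^{-2}\partial n/\partial\mu$ are continuous, and $0<\kappa<\infty$.
\end{enumerate}
Our main result is that \textit{the theory defined by Eq.~(\ref{Omega}) below
satisfies (i)--(vi) for all $1/a$, all $\mu$, all $T>0$ and all
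$\mathbf q\neq0$.} The theory is an approximation to the Fermi gas, but the
proof of this statement involves no further approximation and no small
parameter.

\subsection{The fermionic contribution}

Let $\Omega_F[\Delta;A]$ be the usual action of fermions in a pairing field
$\Delta$, including the term $|\Delta|^2/g$, per unit volume and imaginary
time. For a uniform field with $|\Delta|^2=s$ it equals
\begin{equation}
\Omega_F(\mu,s)=\alpha s+\sum_{\mathbf p}\Big[\xi_{\mathbf p}-E_{\mathbf p}
+\frac{s}{2\epsilon_{\mathbf p}}-2T\ln\big(1+e^{-E_{\mathbf p}/T}\big)\Big],
\qquad E_{\mathbf p}=\sqrt{\xi_{\mathbf p}^2+s}.
\end{equation}
We write $n_F=-\partial_\mu\Omega_F$ and $\partial_s\Omega_F=\alpha-\chi$, where
\begin{equation}\label{chi}
\chi(\mu,s)=\sum_{\mathbf p}\Big[T\sum_n\frac1{\omega_n^2+E_{\mathbf p}^2}
-\frac1{2\epsilon_{\mathbf p}}\Big],\qquad
\chi_\mu\equiv\partial_\mu\chi=\partial_sn_F,\qquad b\equiv-\partial_s\chi .
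\end{equation}
Both $\chi_\mu$ and $b$ are positive, as Eq.~(\ref{chimu}) shows. Moreover,
$\chi\to\pm\infty$ as $\mu\to\pm\infty$, and $\chi\to-\infty$ as $s\to\infty$.
The Thouless condition $\chi(\mu_0,0)=\alpha$ therefore has a unique root
$\mu_0(T,a)$. For $\mu>\mu_0$ the BCS gap equation $\chi(\mu,\bar s)=\alpha$
has a unique increasing solution $\bar s(\mu)$. For $\mu\le\mu_0$ we put
$\bar s=0$. The mean field potential and density are
$\Omega_{BCS}(\mu)=\Omega_F(\mu,\bar s)$ and $n_{BCS}(\mu)=n_F(\mu,\bar s)$.

A central role is played by the density which is missing when the squared gap
is $c$ instead of $\bar s$,
\begin{equation}
D(\mu,c)=n_{BCS}(\mu)-n_F(\mu,c),\qquad w(\mu,c)=\partial_\mu D(\mu,c).
\end{equation}
The sign of $D$ is that of $\bar s-c$. In Appendix~\ref{app:a} we prove that
\begin{equation}\label{ineq1}
w(\mu,c)\ge\frac{2(\pi^2T^2+c)\,\chi_\mu(\mu,\bar s)}
{\mu+\sqrt{\mu^2+\pi^2T^2+\bar s}}>0
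\qquad\text{for }\mu>\mu_0,\quad 0\le c\le\bar s(\mu),
\end{equation}
and that $D\to\infty$ as $\mu\to\infty$ at fixed $c$. For $c=0$ this says that
$\partial n/\partial\mu$ is always larger in the BCS state than in the free gas
at the same $\mu$ and $T$.

For the dynamics we write $\Delta=\Delta_{sc}-\Delta_1+i\Delta_2$ and
$c=\Delta_{sc}^2$. The second derivatives of $\Omega_F$ with respect to
$(\Delta_1,\Delta_2,A_\mu)$ are given by the response functions
\begin{equation}\label{Qij}
Q_{ij}(Q)=\mathrm{Tr}\sum_P\hat\Sigma_i\hat G(P+Q)\hat\Sigma_j\hat G(P),\qquad
\hat G^{-1}(P)=i\omega_n-\xi_{\mathbf p}\sigma_3+\Delta_{sc}\sigma_1 .
\end{equation}
Here $\sum_P=T\sum_{n,\mathbf p}$,
$\hat\Sigma=(\sigma_1,\sigma_2,\hat\gamma^\mu)$ and
$\hat\gamma^\mu=(\sigma_3,(\mathbf p+\mathbf q/2)/m)$. The diagonal derivatives
are $\tilde Q_{aa}=2/g+Q_{aa}$ for $a=1,2$, and $\tilde Q^{\mu\nu}_{33}$, which
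includes the diamagnetic term $n_F\delta^{ij}/m$. These functions are listed in
Appendix~A of Ref.~\cite{GCHL}. We write $Q_{ij}(0)$ for the limit $z=0$,
$\mathbf q\to\mathbf0$, in which
\begin{equation}\label{static}
\tilde Q_{22}(0)=2(\alpha-\chi),\quad
\tilde Q_{11}(0)=2(\alpha-\chi)+4cb,\quad
Q^0_{13}(0)=-2\Delta_{sc}\chi_\mu\equiv\gamma,\quad
Q^{00}_{33}(0)=-\partial_\mu n_F ,
\end{equation}
all evaluated at $(\mu,c)$. At $z=0$ the corrections are $O(q^2)$. Our second
inequality, proved in Appendix~\ref{app:b}, is
\begin{equation}\label{ineq2}
Q_{aa}(0,\mathbf q)>Q_{aa}(0)\qquad\text{for }a=1,2,\quad\mathbf q\ne0,
\quad\text{all }\mu,\quad c\ge0 .
\end{equation}

\subsection{The contribution of noncondensed pairs}

Consider the NSR $t$-matrix at a fermionic chemical potential $\nu\le\mu_0$,
with its sign chosen so that $t_0^{-1}(0)=\alpha-\chi(\nu,0)$. Near threshold
its static form is $t_0^{-1}\simeq\chi_\mu(\mu_0-\nu)+Cq^2$. We omit damping
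and let the frequency enter through the gauge covariant combination $z+2\nu$.
This gives the pole form
\begin{equation}\label{pole}
t_0^{-1}\to\frac{\chi_\mu}{2}\Big[-z+\frac{q^2}{2M}+2(\mu_0-\nu)\Big],\qquad
M=\frac{\chi_\mu}{4C}=\frac{3m}{2}\,
\frac{\sum_nR_n^{-1}(R_n-\mu_0)^{-1/2}}{\sum_n(R_n-\mu_0)^{-3/2}} ,
\end{equation}
where $R_n=(\mu_0^2+\omega_n^2)^{1/2}$ and we used Eqs.~(\ref{chimu}) and
(\ref{C}). The mass is evaluated at the Thouless point, so it depends only on
$T$ and $a$. Since $0<(R_n-\mu_0)/R_n<2$, we have $0<M<3m$.

We let $\Omega_p[A]$ describe these bosons of charge $2$. It contains only
noncondensed pairs, because the condensate is already described by $\Delta$.
The density of fermions bound in such pairs is
\begin{equation}\label{N}
N(\nu)=\sum_{l\ge1}N_l,\qquad
N_l=2\Big(\frac{MT}{2\pi l}\Big)^{3/2}e^{2l(\nu-\mu_0)/T}.
\end{equation}
As $\nu$ rises to $\mu_0$, $N$ increases from $0$ to
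$N_c=2\zeta(3/2)(MT/2\pi)^{3/2}$, and $N'(\nu)\to\infty$. This is the NSR
divergence.

Galilean invariance requires a backflow term when $M\ne2m$, as in Fermi liquid
theory \cite{Leggett65}. We include it in $\Omega_p$ as the induced vector
potential $\Lambda\mathbf J_p$, where $\mathbf J_p$ is the pair current and
$\Lambda=(2m-M)/2N$. This term is gauge invariant and vanishes in equilibrium.
The kernel of the pairs is then
\begin{gather}
K_p^{00}=-\Pi_p,\qquad K_p^{0L}=K_p^{L0}=-\frac zq\Pi_p,\qquad
K_p^{LL}=-\frac{z^2}{q^2}\Pi_p,\nonumber\\
\frac1{\Pi_p}=\frac1{\Pi_B}-\Lambda\frac{z^2}{q^2},\qquad
\frac1{K_p^T}=\frac1{K_B^T}+\Lambda .\label{Kp}
\end{gather}
Here $K_B^T$ is the transverse kernel of the ideal Bose gas and
\begin{equation}
\Pi_B=4\sum_{\mathbf k}\frac{n_B(\mathbf k)-n_B(\mathbf k+\mathbf q)}
{[(\mathbf k+\mathbf q)^2-k^2]/2M-z}
\end{equation}
is its density response, with $n_B$ the Bose occupation number.

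Expanding $n_B$ in powers of the fugacity gives, at $z=0$,
\begin{equation}
\Pi_p=\sum_l\frac{2lN_l}{T}h_l,\qquad K_B^T=\sum_l\frac{2N_l}{M}(1-h_l),\qquad
h_l=\int_0^1du\,e^{-lq^2u(1-u)/2MT}.
\end{equation}
The factor $h_l$ increases to $1$ as $q\to0$, and $lq^2h_l$ is uniformly
bounded. Hence $\Pi_p$ is finite for $q\ne0$, even at threshold. Monotone and
dominated convergence give, for $z=0$ and $q\to0$,
\begin{equation}\label{Plim}
\Pi_p\to N'(\nu),\qquad q^2\Pi_p\to0,\qquad K_p^T\to0 .
\end{equation}
These limits hold for all $\nu\le\mu_0$, with $N'(\mu_0)=\infty$.

\subsection{The interaction between pairs}

We now add to $\Omega_F+\Omega_p$ a local interaction energy
$\mathcal E(|\Delta|^2,N)$. It may depend on $T$ and $a$, but not on $\mu$. The
reason is that Eq.~(\ref{CSR}) calls for $\mu$ to appear only as $\mu-\phi$,
while a local function of $\mu-\phi$ is not gauge invariant. In a uniform
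superfluid the interaction changes the gap equation to
$\chi(\mu,c)=\alpha+\mathcal E_c$, and it shifts the chemical potential of the
pairs to $\nu=\mu-\mathcal E_N$. Subscripts on $\mathcal E$ denote derivatives.

We make two demands. The interaction must vanish when there are no
noncondensed pairs. For every $c>0$ and $N\ge0$, the gap equation must imply
$\nu=\mu_0$. Thus
\begin{equation}\label{HJ}
\mathcal E(c,0)=0,\qquad \chi(\mu_0+\mathcal E_N,c)=\alpha+\mathcal E_c .
\end{equation}
\textit{These conditions have exactly one twice continuously differentiable
solution.} It is
\begin{equation}\label{W}
\mathcal E=UN-W(U,c),\qquad
W(U,c)=\Omega_F(\mu_0+U,c)-\Omega_{BCS}(\mu_0+U),
\end{equation}
where $U$ is fixed by the stationarity condition $D(\mu_0+U,c)=N$.

To prove this, note first that $U$ exists, is unique and is smooth by
Eq.~(\ref{ineq1}) and the unboundedness of $D$. Stationarity gives
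$\mathcal E_N=U$ and $\mathcal E_c=\chi(\mu_0+U,c)-\alpha$. At $N=0$ we have
$c=\bar s(\mu_0+U)$, so $W=0$. Thus Eq.~(\ref{W}) solves Eq.~(\ref{HJ}).

Conversely, let $\mathcal E$ be any solution and put
$\tilde\mu=\mu_0+\mathcal E_N$. Differentiating Eq.~(\ref{HJ}) with respect to
$N$ gives $\mathcal E_{cN}=\chi_\mu(\tilde\mu,c)\mathcal E_{NN}$. Fix
$\mu'>\mu_0$. Along the curve $N=D(\mu',c)$, $0<c\le\bar s(\mu')$, we then have
\begin{equation}
\frac{d\tilde\mu}{dc}=\big[\chi_\mu(\tilde\mu,c)-\chi_\mu(\mu',c)\big]
\mathcal E_{NN}.
\end{equation}
At the end point $c=\bar s(\mu')$ we have $N=0$ and $\mathcal E_c=0$, so that
$\tilde\mu=\mu'$. By Gronwall's inequality $\tilde\mu=\mu'$ on the whole curve.
These curves cover the region $c>0$, $N\geq0$. Hence $\mathcal E_N$, and with
it $\mathcal E$, is determined.

The meaning of Eq.~(\ref{W}) is seen at lowest order in $c$ and $N$, where
\begin{equation}
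\mathcal E\simeq\frac b2\big[(\Delta_{sc}^2+N/\chi_\mu)^2-\Delta_{sc}^4\big].
\end{equation}
This is the Hartree contraction of the four-fermion box diagram $b$. The
condensate part is subtracted because $\Omega_F$ already contains it.

Treating $U$ as a neutral local field, we arrive at the functional which
defines the theory:
\begin{equation}\label{Omega}
\Omega[\Delta,U;A]=\Omega_F[\Delta;\phi,\mathbf A]+\Omega_p[\phi+U,\mathbf A]
-\big\langle W(U,|\Delta|^2)\big\rangle .
\end{equation}
The first two terms are taken at chemical potential $\mu$, and the brackets
denote a space-time average. The functional is to be made stationary in
$\Delta$ and $U$. For a homogeneous state put $\mu^*=\mu_0+U$ and
$\nu=\mu-U\le\mu_0$, so that $\mu^*\ge\mu$. The gap, pair and number equations
are
\begin{equation}\label{eqs}
\Delta_{sc}\big[\chi(\mu^*,c)-\chi(\mu,c)\big]=0,\qquad
N(\nu)=D(\mu^*,c),\qquad n=n_F(\mu,c)+N(\nu).
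\end{equation}
Since $N>0$, every solution has $c<\bar s(\mu^*)$. From now on $w$ stands for
$w(\mu^*,c)$, which is positive by Eq.~(\ref{ineq1}). Since $\chi_\mu>0$, every
solution has either $\Delta_{sc}=0$ or $\mu^*=\mu$.

\subsection{The response kernel}

We expand Eq.~(\ref{Omega}) to second order in $\Delta_1$, $\Delta_2$,
$\delta U$ and $A_\mu$. Define $r=2[\chi(\mu^*,c)-\chi(\mu,c)]$, which is
nonnegative and vanishes in the superfluid. By Eq.~(\ref{static}), the
quadratic part of $-W$ is
\begin{equation}
\frac12\sum_{a=1,2}\big[r-\tilde Q_{aa}(0)\big]\Delta_a^2
+\gamma\,\Delta_1\delta U-\frac w2\,\delta U^2 .
\end{equation}
The linearized equation for $U$ therefore gives
\begin{equation}\label{dU}
\delta U=\theta\,\big(\gamma\Delta_1+K_p^{0\nu}A_\nu\big),\qquad
\theta(Q)=\frac1{w+\Pi_p(Q)} .
\end{equation}
The order parameter then obeys $\sum_bB_{ab}\Delta_b=-V_a^\nu A_\nu$, with
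\begin{equation}\label{B}
B=\begin{pmatrix}Q_{11}(Q)-Q_{11}(0)+r+\gamma^2\theta&Q_{12}(Q)\\
Q_{21}(Q)&Q_{22}(Q)-Q_{22}(0)+r\end{pmatrix},\qquad
V^\nu=\begin{pmatrix}Q^\nu_{13}+\gamma\theta K_p^{0\nu}\\Q^\nu_{23}\end{pmatrix}.
\end{equation}
With $\bar V^\mu=(Q^\mu_{31}+\gamma\theta K_p^{\mu0},\,Q^\mu_{32})$, the EM
response kernel is
\begin{equation}\label{K}
K^{\mu\nu}=\tilde Q^{\mu\nu}_{33}+K_p^{\mu\nu}+\theta K_p^{\mu0}K_p^{0\nu}
-\bar V^\mu B^{-1}V^\nu .
\end{equation}
The third term screens the response of the noncondensed pairs. The last term
contains the collective modes and vanishes above $T_c$.

\section{Verification of the Constraints}

\subsection{Thermodynamics and the order of the transition}\label{sec:thermo}

We start with requirement (vi). By Eq.~(\ref{ineq1}), the function
$D_0(\mu)=D(\mu,0)$ increases strictly from $0$ to $\infty$ on $\mu\ge\mu_0$.
There is thus a unique $\mu_c>\mu_0$ with
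\begin{equation}\label{muc}
n_{BCS}(\mu_c)-n_F(\mu_c,0)=N_c .
\end{equation}

For a normal solution, Eq.~(\ref{eqs}) gives $\mu^*=D_0^{-1}(N(\nu))$, and so
\begin{equation}\label{normal}
\mu=\nu-\mu_0+D_0^{-1}\big(N(\nu)\big).
\end{equation}
The right hand side increases strictly from $-\infty$ to $\mu_c$ as $\nu$ rises
to $\mu_0$. A normal solution therefore exists exactly when $\mu\le\mu_c$, and
it is unique.

For a superfluid solution we have $\mu^*=\mu$ and $\nu=\mu_0$, so that
\begin{equation}\label{super}
n_F(\mu,c)=n_{BCS}(\mu)-N_c .
\end{equation}
The left hand side increases strictly with $c$ and reaches $n_{BCS}$ at
$c=\bar s$. A root $c>0$ therefore exists exactly when $\mu>\mu_c$, and it is
unique. It satisfies $dc/d\mu=w/\chi_\mu$ and vanishes linearly at $\mu_c$. The
two branches meet there, with no jump and no overlap.

Differentiating Eqs.~(\ref{eqs}) and (\ref{normal}) we obtain
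\begin{equation}\label{kappa}
\frac{\partial n}{\partial\mu}=
\begin{cases}
\partial_\mu n_F(\mu,0)+\big[w^{-1}+N'(\nu)^{-1}\big]^{-1},&\mu<\mu_c,\\[4pt]
\partial_\mu n_F(\mu,c)+w=dn_{BCS}/d\mu,&\mu\ge\mu_c .
\end{cases}
\end{equation}
Both expressions are finite. Both exceed the free gas value
$\partial_\mu n_F(\mu,0)>0$, the second because of Eq.~(\ref{ineq1}) with
$c=0$. At the transition $N'\to\infty$ and the two expressions agree. The
divergence of $N'$ is thus what makes $\kappa$ continuous.

The solution was obtained by inverting strictly monotonic functions which
depend continuously on $T$ and $1/a$. All of these quantities are therefore
jointly continuous in $(\mu,T,1/a)$. Since $n$ increases strictly with $\mu$,
the same is true at fixed density. This proves (vi). The second line of
Eq.~(\ref{kappa}) agrees with the thermodynamic result of Ref.~\cite{GHCL}
below $T_c$. We now show that it also follows from the kernel.

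\subsection{The Ward identities}\label{sec:ward}

Under a gauge transformation $\Delta$ changes by a phase and $U$ is unchanged.
Each term of Eq.~(\ref{Omega}) is then invariant, because $\phi+U$ transforms
like $\phi$ and $W$ contains only $U$ and $|\Delta|^2$. At a stationary point
the matrix of second derivatives consequently annihilates an infinitesimal
gauge transformation. For $A_\nu\propto q_\nu$ the linearized equations are
thus solved by a pure phase rotation of $\Delta$, and no current is induced.
Hence $K^{\mu\nu}q_\nu=0$. Since $K$ is a second derivative,
$K^{\mu\nu}(Q)=K^{\nu\mu}(-Q)$, and so $q_\mu K^{\mu\nu}=0$ as well. This proves
(i).

For (ii) we set $z=0$, $\mathbf A=0$ and $\phi=-\delta\mu$. The phase decouples
because $Q_{12}$ and $Q^0_{23}$ vanish at $z=0$. Using $\theta\Pi_p=1-w\theta$
we find
\begin{equation}\label{K00}
K^{00}=Q^{00}_{33}-\frac{w\Pi_p}{w+\Pi_p}-\frac{(V_1^0)^2}{B_{11}},\qquad
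V^0_1=Q^0_{13}-\gamma+\gamma w\theta .
\end{equation}
For $\mu\le\mu_c$ we have $V_1^0=0$. Equation~(\ref{Plim}) then shows that
$-K^{00}$ tends to Eq.~(\ref{kappa}). It also gives
$\delta U/\delta\mu\to N'/(w+N')=dU/d\mu$.

For $\mu>\mu_c$ we have $V_1^0=\gamma w\theta+O(q^2)$ and
$B_{11}=\gamma^2\theta+O(q^2)$. Equation~(\ref{Plim}) gives both $\theta\to0$
and $q^2/\theta\to0$. Hence $V_1^0/B_{11}\to w/\gamma$, and the last term of
$K^{00}$ tends to zero. We conclude that
\begin{equation}
-K^{00}\to\partial_\mu n_F+w=\frac{\partial n}{\partial\mu},\qquad
\frac{\delta|\Delta|^2}{\delta\mu}\to\frac{w}{\chi_\mu}=\frac{dc}{d\mu},\qquad
\frac{\delta U}{\delta\mu}\to1=\frac{dU}{d\mu}.
\end{equation}
The first relation is the compressibility sum rule. The fermion and pair
propagators depend on $\mu$ implicitly only through $\Delta_{sc}$ and $U$. The
other two relations are therefore their $Q$-limit Ward identities. This proves
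(ii).

Below $T_c$ the noncondensed pairs are gapless because $\nu=\mu_0$. Since
$r=0$, we also have $B_{22}(0,\mathbf q)=O(q^2)$, which is the Goldstone
singularity of the phase susceptibility. This proves (iii).

In the transverse channel the scalar fields decouple, leaving
$K^T=\tilde Q^T_{33}+K_p^T$. By Eq.~(\ref{Plim}) the pairs do not contribute to
the superfluid density. It is given by the BCS formula with gap $\Delta_{sc}$,
\begin{equation}
n_s=mK^T(0,\mathbf q\to\mathbf 0)
=\frac{4\Delta_{sc}^2}{3m}\sum_P\frac{p^2}
{(\omega_n^2+\xi_{\mathbf p}^2+\Delta_{sc}^2)^2}.
\end{equation}
This proves (iv).

\subsection{Causality, positivity and the $f$-sum rule}\label{sec:pos}

Gauge invariance alone does not give Eq.~(\ref{fsum}), because a resummed
kernel may have poles in the upper half plane. We now exclude this. We call a
matrix $H(z)$ a Herglotz function if it is analytic for $\mathrm{Im}\,z>0$ and
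$\mathrm{Im}H\equiv(H-H^\dagger)/2i\ge0$ there.

We use the following standard result (Theorem 7.3 of Ref.~\cite{SSV}). A
nonzero function of $y>0$ has the first of the forms
\begin{equation}\label{forms}
\frac{a_0}{y}+a_1+\int\frac{d\sigma(t)}{t+y},\qquad\qquad
a_0'+a_1'y+\int\frac{y\,d\sigma'(t)}{t+y}
\end{equation}
if and only if its reciprocal has the second. The constants are nonnegative
and the measures are positive measures on $t>0$.

With $y=-z^2$, the function $\Pi_B$ has the first form, and
$y\Pi_B\to2Nq^2/M$ as $y\to\infty$. The backflow term in Eq.~(\ref{Kp}) only
changes the coefficient $a_1'$ of its reciprocal, from $M/2Nq^2$ to $m/Nq^2$.
Thus $\Pi_p$ also has the first form, with
\begin{equation}\label{Phigh}
y\Pi_p\to Nq^2/m\qquad(y\to\infty).
\end{equation}
Because $w>0$, the function $\theta$ has the second form. As $z/(t-z^2)$ is
Herglotz, so is $[\theta(0)-\theta(z)]/z$. Here and in the rest of this
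subsection, $\mathbf q\neq0$ is fixed and the argument is $z$.

Let $S(z)$ be the $3\times3$ matrix of second derivatives in
$(\Delta_1,\Delta_2,\phi)$ after $\delta U$ has been eliminated. Its upper
block is $B$, and its Schur complement is $K^{00}$. From Eqs.~(\ref{B}) and
(\ref{K}),
\begin{equation}
S_{ij}(z)=Q_{ij}(z)+\theta(z)\,u_iu_j+\text{const},\qquad u=(\gamma,0,w).
\end{equation}
The $Q_{ij}$ are equilibrium response functions of a quadratic Hamiltonian.
They have the Lehmann form $\int d\sigma_{ij}(\omega)/(z-\omega)$, where the
matrix $\omega\,d\sigma$ is nonnegative. The difference $Q_{ij}(z)-Q_{ij}(z=0)$
is ultraviolet convergent and equals
$-z\int d\sigma_{ij}/[\omega(\omega-z)]$. It follows that
\begin{equation}\label{SH}
S(z)=S(0)-zH(z),\qquad H\ \text{Herglotz}.
\end{equation}
At $z=0$ the block $B$ is diagonal. It is positive definite by
Eq.~(\ref{ineq2}), together with $r\ge0$ and $\theta(0)>0$.

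Now subtract $K^{00}(0)$ from the $\phi\phi$ entry of $S$ and call the result
$\tilde S$. The matrix $\tilde S(0)$ has a positive upper block and zero Schur
complement, so $\tilde S(0)\ge0$. Hence $-\tilde S(z)/z=-\tilde S(0)/z+H(z)$ is
Herglotz. Its upper block has a strictly positive imaginary part. Therefore
$B(z)$ is invertible for $\mathrm{Im}\,z>0$, and there is no unstable
collective mode.

The Schur complement of $-\tilde S/z$ is the value of its quadratic form on the
vector $(-B^{-1}V^0,1)$, so it too has a nonnegative imaginary part. Thus
\begin{equation}\label{F}
F(z)=\frac{K^{00}(0)-K^{00}(z)}{z}
\end{equation}
is a Herglotz function.

We next take $z=i\eta$ with $\eta\to\infty$. By (i), $z^2K^{00}=q^2K^{LL}$, and
we evaluate $K^{LL}$ from Eq.~(\ref{K}). In $Q^L_{13}$, $Q^L_{23}$ and
$Q^{LL}_{33}$ the momentum summands tend to zero. At large $p$ they are
$O(p^{-4})$ uniformly in $\eta\geq T$, so these three functions vanish in the
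limit. Equation~(\ref{Phigh}) gives $K_p^{0L}\to0$ and $K_p^{LL}\to N/m$, while
$0<\theta\le1/w$. By Eq.~(\ref{SH}) the Hermitian part of $B(i\eta)$ is at least
$B(0)$, so $B^{-1}$ stays bounded. Therefore
\begin{equation}\label{high}
-\eta^2K^{00}(i\eta)\to\frac{(n_F+N)q^2}{m}=\frac{nq^2}{m}.
\end{equation}

In particular, $\eta|F(i\eta)|$ stays bounded. The Herglotz representation
theorem then gives $F=\int d\rho(\omega)/(\omega-z)$, where $\rho$ is a positive
measure of mass $-K^{00}(0)$. Equivalently,
\begin{equation}
-K^{00}(z)=\int\frac{\omega\,d\rho(\omega)}{\omega-z},\qquad
\chi_{\rho\rho}\,d\omega=\omega\,d\rho .
\end{equation}
The only entries of $S$ which are odd in $z$ are the off-diagonal ones
involving $\Delta_2$. Hence $K^{00}$ and $\rho$ are even. Monotone convergence
in Eq.~(\ref{high}) gives $\int\omega^2d\rho=nq^2/m$, which is
Eq.~(\ref{fsum}). This proves (v) and completes the proof of the main result.

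\section{Behavior across the BCS-BEC Crossover}

We first check that the theory has the expected limits.

\textit{Ground state.} Since $M<3m$, we have $N_c\to0$ as $T\to0$.
Equation~(\ref{super}) gives $c\to\bar s$, which is the BCS-Leggett state. In
addition $K_p\to0$ and $w\to\chi_\mu^2/b$, so that $\gamma^2\theta\to4cb$. By
Eq.~(\ref{static}), $B_{aa}\to\tilde Q_{aa}$, and Eq.~(\ref{K}) becomes the mean
field kernel of Ref.~\cite{GCHL}.

\textit{BCS limit.} For $\mu_0\gg T$ let $\ell=\ln(\mu_0/T)$.
Equations~(\ref{pole}) and (\ref{chimu}) give $M/m\sim\ell(T/\mu_0)^2$ and
$\chi_\mu\sim m^{3/2}\ell/\sqrt{\mu_0}$. At the transition the mean field gap
satisfies
\begin{equation}
\frac{\bar s(\mu_c)}{T^2}\simeq\frac{N_c}{\chi_\mu T^2}
\sim\ell^{1/2}\Big(\frac T{\mu_0}\Big)^{5/2}\to0 .
\end{equation}
Thus $T_c$ approaches the BCS value.

\textit{BEC limit.} For $a\to0^+$ one has $\mu_0\simeq-1/2ma^2$, $M\to2m$,
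$\chi_\mu\simeq m^2a/4\pi$ and $b\simeq m^3a^3/16\pi$ \cite{SadeMelo}. Unpaired
fermions are exponentially rare, and the transition occurs at
$n=2\zeta(3/2)(mT/\pi)^{3/2}$, that is, at $T_c=0.218\,T_F$. There
$\partial n/\partial\mu\simeq\chi_\mu^2/b\simeq m/\pi a$. For comparison, mean
field theory gives an unbounded $T_c/T_F$ in this limit, and NSR theory gives an
infinite $\kappa$.

The shape of $\kappa$ near the transition can be found at any coupling. From
Eq.~(\ref{N}),
\begin{equation}\label{sing}
N(\nu)=N_c-\frac{2M^{3/2}T}{\pi}\sqrt{\mu_0-\nu}+O(\mu_0-\nu),\qquad
N'(\nu)=\frac{M^{3/2}T}{\pi\sqrt{\mu_0-\nu}}+O(1).
\end{equation}
Equation~(\ref{normal}) then gives $N_c-N\simeq w(\mu_c-\mu)$, while
$\mu^*-\mu=\mu_0-\nu$ is of second order in $\mu_c-\mu$. Inserting these into
Eq.~(\ref{kappa}), we find on the normal side
\begin{equation}
\frac{\partial n}{\partial\mu}=\frac{dn_{BCS}}{d\mu}
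-\frac{\pi^2w^3}{2M^3T^2}(\mu_c-\mu)+O\big((\mu_c-\mu)^2\big).
\end{equation}
On the superfluid side only the first term is present. The NSR divergence is
therefore replaced by a kink of finite slope.

\section{Beyond the Pole Form: The Complete NSR Term}\label{sec:nsr}

The interaction $W$ does not depend on how the noncondensed pairs are
described. We may therefore use in Eq.~(\ref{Omega}) the complete fluctuation
term of the original NSR thermodynamic potential,
$\Omega_p=\mathrm{Tr}\ln t_0^{-1}[A]$. Its kernel $K_p$ consists of the self
energy, Maki-Thompson and Aslamazov-Larkin diagrams built from free
propagators.

We use two known properties of this term. First, it is gauge invariant and
satisfies $\Pi_p(0,\mathbf q\to\mathbf0)=N'(\nu)$ \cite{Anderson,LHe}. Second,
$N$ remains finite at the Thouless point \cite{NSR}, where the singular part of
the density response is the zero frequency Aslamazov-Larkin term
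\cite{Lucheroni,GCHL},
\begin{equation}
\Pi_p(0,\mathbf q)\simeq T\chi_\mu^2\sum_{\mathbf k}
t_0(0,\mathbf k)\,t_0(0,\mathbf k+\mathbf q).
\end{equation}
This has the same leading divergence as $N'$ in Eq.~(\ref{sing}), and it equals
$2M^2T/q$ at threshold. The first two limits in Eq.~(\ref{Plim}) thus continue
to hold.

We also need $N_c>0$, which can be shown as follows. In imaginary time the pair
bubble is $\chi_0(\mathbf q,\tau)=\sum_{\mathbf p}
\mathcal G(\epsilon_{\mathbf p}-\nu)\mathcal G(\epsilon_{\mathbf q-\mathbf p}-\nu)$,
where $\mathcal G(\xi)=e^{-\xi\tau}/(1+e^{-\xi/T})$. The momentum transverse to
$\mathbf q$ enters only through $p_\perp^2/2m-\nu$. The derivative with respect
to $\nu$ is therefore a boundary term,
\begin{equation}
\partial_\nu\chi_0(\mathbf q,\tau)=\frac m{2\pi}\int_{-\infty}^\infty
\frac{dp}{2\pi}\,\mathcal G\Big(\frac{p^2}{2m}-\nu\Big)
\mathcal G\Big(\frac{(q-p)^2}{2m}-\nu\Big)>0 .
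\end{equation}
For $\nu\le\mu_0$ and $\mathbf q\neq0$, the function $t_0^{-1}$ has the form
(\ref{SH}), with a positive static value by Eq.~(\ref{ineq2}) at $c=0$. Hence
$zt_0$ is Herglotz, and the spectral weight of $t_0$ has the sign of $\omega$.
This implies $t_0(\mathbf q,\tau)>0$, and consequently
\begin{equation}
N=\sum_{\mathbf q}\int_0^{1/T}d\tau\;t_0(\mathbf q,T^{-1}-\tau)\,
\partial_\nu\chi_0(\mathbf q,\tau)>0 .
\end{equation}

The arguments of Secs.~\ref{sec:thermo} and \ref{sec:ward} now apply, since
$N'>0$ near threshold. For every $a$ and $T>0$ there is a unique superfluid
solution for $\mu>\mu_c$. It joins continuously onto a normal branch, along
which $\kappa$ tends to the finite value given by Eq.~(\ref{kappa}).
Requirements (i)--(iii) hold on these branches. Thus the divergence of the
complete NSR theory can also be removed without losing either Ward identity.

This result is weaker than the one for the pole form. We have not proved that
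$N'>0$ far from threshold, so we do not claim that the normal solution is
globally unique. Nor have we proved (v), because the complete $\Pi_p$ need not
have a positive spectral weight. Moreover, at weak coupling the complete $N$ is
dominated by a Hartree correction which does not represent pairs. The pole form
is the appropriate choice in that regime.

\section{Conclusion}

We have shown that noncondensed pairs, a continuous transition and a finite
compressibility are compatible with gauge invariance and both sum rules. This
holds above and below $T_c$ and throughout the BCS-BEC crossover. It requires
one local interaction, which the gapless condition determines uniquely. The two
inequalities (\ref{ineq1}) and (\ref{ineq2}) then ensure that the solution is
unique and that its density response is causal and positive.

Consistency does not imply quantitative accuracy, and we have made no numerical
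comparison with experiment. The pairs interact at the Hartree level. Their
scattering length in the BEC limit is the mean field value $2a$, and the
critical behavior is that of the large-$N$ Bose gas rather than the XY model.
The dynamics is collisionless, particle-hole screening is omitted, and the
fermionic propagator has no pseudogap. Including these effects while preserving
(i)--(vi) remains an open problem.

\appendix

\section{Convexity of the BCS condensation pressure}\label{app:a}

Here we prove Eq.~(\ref{ineq1}). Let $R_n=(\mu^2+\omega_n^2+s)^{1/2}$. The
momentum integral at fixed frequency is
\begin{equation}
\sum_{\mathbf p}\frac1{\omega_n^2+\xi_{\mathbf p}^2+s}
=\frac{m^{3/2}}{2\pi\sqrt{R_n-\mu}} .
\end{equation}
The derivatives of Eq.~(\ref{chi}) converge absolutely, and they equal
\begin{equation}\label{chimu}
\chi_\mu=T\sum_nI_n,\qquad b=T\sum_n\frac{I_n}{2(R_n-\mu)},\qquad
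I_n=\frac{m^{3/2}}{4\pi R_n\sqrt{R_n-\mu}} .
\end{equation}
Direct differentiation gives
\begin{equation}
\partial_\mu I_n=\frac{R_n-2\mu}{2R_n^2}I_n
=-2\,\partial_s\big[(R_n-\mu)I_n\big]
=-2\,\partial_s\big[(\omega_n^2+s)J_n\big],\qquad J_n\equiv\frac{I_n}{R_n+\mu}.
\end{equation}
The function $J_n(s)$ is positive and decreasing. Since
$\partial_s\partial_\mu n_F=T\sum_n\partial_\mu I_n$, we find for
$c\le\bar s$ that
\begin{align}
\partial_\mu n_F(\mu,c)-\partial_\mu n_F(\mu,\bar s)
&=2T\sum_n\big[(\omega_n^2+\bar s)J_n(\bar s)-(\omega_n^2+c)J_n(c)\big]
\nonumber\\
&\le2(\bar s-c)\,T\sum_nJ_n(\bar s)\le\frac{2(\bar s-c)\chi_\mu}{R_0+\mu}.
\end{align}
Here $\chi_\mu$ is evaluated at $\bar s$, and
$R_0=(\mu^2+\pi^2T^2+\bar s)^{1/2}$ is the smallest $R_n$.
Equation~(\ref{chimu}) also gives $b\le\chi_\mu/[2(R_0-\mu)]$. Using
$d\bar s/d\mu=\chi_\mu/b$ we obtain
\begin{equation}
w=\frac{\chi_\mu^2}{b}+\partial_\mu n_F(\mu,\bar s)-\partial_\mu n_F(\mu,c)
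\ge2\chi_\mu\Big[R_0-\mu-\frac{\bar s-c}{R_0+\mu}\Big]
=\frac{2(\pi^2T^2+c)\chi_\mu}{R_0+\mu},
\end{equation}
which is Eq.~(\ref{ineq1}).

To see that $D$ is unbounded, we display the temperature as a third argument
and use the scaling relations
\begin{equation}
\chi(\mu,\sigma\mu^2;T)=\mu^{1/2}\chi(1,\sigma;T/\mu),\qquad
n_F(\mu,\sigma\mu^2;T)=\mu^{3/2}n_F(1,\sigma;T/\mu).
\end{equation}
Because of the Cooper logarithm we can choose $\sigma>0$ with
$\chi(1,\sigma;0)>0$. Then $\bar s(\mu)\ge\sigma\mu^2$ for large $\mu$, and
\begin{equation}
\liminf_{\mu\to\infty}\mu^{-3/2}D(\mu,c)\ge n_F(1,\sigma;0)-n_F(1,0;0)>0 .
\end{equation}

\section{Wavevector dependence of the static pair response}\label{app:b}

Here we prove Eq.~(\ref{ineq2}). Put $v=(\omega_n^2+c)^{1/2}$ and
$\xi^\pm=\xi_{\mathbf p\pm\mathbf q/2}$. At $z=0$, Eq.~(\ref{Qij}) reads
\begin{equation}
Q_{11,22}(0,\mathbf q)=-2\sum_P\frac{\omega_n^2+\xi^+\xi^-\mp c}
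{[v^2+(\xi^+)^2][v^2+(\xi^-)^2]} .
\end{equation}
The Fourier transform of $(\xi_{\mathbf p}+iv)^{-1}$ at distance $\varrho$ is
$me^{-\lambda\varrho}/2\pi\varrho$, where
\begin{equation}
\lambda=\lambda_1+i\lambda_2=\sqrt{2m(-\mu+iv)},\qquad
\lambda_1^2=m(R-\mu)=\frac{mv^2}{R+\mu},\qquad R=\sqrt{\mu^2+v^2}.
\end{equation}
Its real and imaginary parts give the transforms of $\xi/(v^2+\xi^2)$ and
$-v/(v^2+\xi^2)$. The convolution theorem then yields
\begin{equation}\label{real}
Q_{aa}(0,\mathbf q)-Q_{aa}(0)=\frac{2m^2}{\pi}T\sum_n\int_0^\infty d\varrho\,
\Big(1-\frac{\sin q\varrho}{q\varrho}\Big)e^{-2\lambda_1\varrho}
\big[1-x+x\cos2\lambda_2\varrho\big],
\end{equation}
with $x=c/v^2$ for $a=1$ and $x=0$ for $a=2$.

If $x=0$ the integrand is positive. This settles the cases $a=2$ and $c=0$. For
small $q$ the right hand side is then $2Cq^2$, with
\begin{equation}\label{C}
C=T\sum_n\frac{m^2}{24\pi\lambda_1^3}.
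\end{equation}

For $a=1$ and $c>0$ the individual frequencies can contribute with either sign.
We insert $1-\sin(q\varrho)/q\varrho=(2/q)\int_0^{q/2}dk\,(1-\cos2k\varrho)$ and
integrate over $\varrho$. Equation~(\ref{real}) becomes
\begin{equation}
\frac{2m^2}{\pi q}\int_0^{q/2}dk\,k^2\;T\sum_nX_n,\qquad
X_n=\frac{1-x}{\lambda_1Y}+x\,\mathrm{Re}\frac1{\lambda(\lambda^2+k^2)},\qquad
Y=\lambda_1^2+k^2 .
\end{equation}
It is enough to show that $\sum_nX_n>0$ for each $k$.

With $t=Y-\lambda_2^2$ we have the identity
\begin{equation}
\mathrm{Re}\frac1{\lambda(\lambda^2+k^2)}+\frac1{2\lambda_1Y}
=\frac{3\lambda_1^2t^2+\lambda_2^2(t-\lambda_1^2)^2+3\lambda_1^4\lambda_2^2}
{2\lambda_1Y|\lambda|^2\,(t^2+4\lambda_1^2\lambda_2^2)}>0 .
\end{equation}
It follows that
\begin{equation}
X_n\ge\frac{1-3x/2}{\lambda_1Y}=\frac{2\omega_n^2-c}{2v^5}\,\Phi(v),\qquad
\frac1{\Phi(v)}=\Big(\frac{\lambda_1}{v}\Big)^3+\frac{\lambda_1}{v}\frac{k^2}{v^2}.
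\end{equation}
Since $\lambda_1/v=\sqrt{m/(R+\mu)}$ decreases with $v$, the function $\Phi$ is
positive and increasing. The factor $2\omega_n^2-c$ changes sign once, from
negative to positive, at $v_*=\sqrt{3c/2}$. Replacing $\Phi(v)$ by $\Phi(v_*)$
can thus only lower each term, and
\begin{equation}
T\sum_nX_n\ge\frac{\Phi(v_*)}2\;T\sum_n\frac{2\omega_n^2-c}{(\omega_n^2+c)^{5/2}} .
\end{equation}

The last summand is the second derivative of $(\omega^2+c)^{-1/2}$ at
$\omega=\omega_n$. With $E=\sqrt{\xi^2+c}$ we use
\begin{equation}
\frac1{\sqrt{\omega^2+c}}=\frac2\pi\int_0^\infty\frac{d\xi}{\omega^2+E^2},\qquad
T\sum_n\frac1{(\omega_n+\delta)^2+E^2}
=\frac1{2E}\,\mathrm{Re}\tanh\frac{E+i\delta}{2T}.
\end{equation}
Differentiating twice at $\delta=0$ gives
\begin{equation}
T\sum_n\frac{2\omega_n^2-c}{(\omega_n^2+c)^{5/2}}
=-\frac1\pi\int_0^\infty\frac{d\xi}{E}\,\frac{d^2}{dE^2}\tanh\frac E{2T}>0,
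\end{equation}
because $\tanh$ is strictly concave for positive argument. This proves
Eq.~(\ref{ineq2}).

\end{document}
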